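\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of the concentration theorems]{A short proof of the concentration theorems for $2$-homogeneous polynomials and bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex Banach sequence lattice which is $p$-convex with constant one, where $p>2$. Dantas and Rodr\'iguez proved that a $2$-homogeneous polynomial on $X$ is nearly determined by the coordinates of any finitely supported vector at which it nearly attains its norm. We deduce this from one norm estimate and one algebraic identity. Their theorem for complex bilinear forms turns out to be a special case. The proof is quantitative: a defect $\eta$ in norm attainment gives an error of at most $12\eta^{1/2-1/p}$. It yields the weak-star uniform Kadec-Klee property with a modulus of power type $2p/(p-2)$. Both exponents are optimal for polynomials on $\ell_p$.
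\end{abstract}

\subjclass[2020]{Primary 46B20, 46G25; Secondary 46B42}
\keywords{Homogeneous polynomial; bilinear form; $p$-convex lattice; weak-star uniform Kadec-Klee property}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proofs of the main results of Dantas and Rodr\'iguez \cite{DR}. These concern complex Banach sequence lattices which are $p$-convex with constant one for some $p>2$, such as $c_0$, $\ell_p$ and the Lorentz and Garling spaces $d(w,p)$ and $g(w,p)$. Their concentration theorem \cite[Theorem~3.4]{DR} says that for each $\eps>0$ there is $\eta>0$ such that
\[
|Q(x)|>1-\eta \quad\Longrightarrow\quad \|Q-Q\circ\pi_F\|<\eps.
\]
Here $Q$ is any $2$-homogeneous polynomial of norm at most one, $x$ is any unit vector supported on a finite set $F$, and $\pi_F$ is the coordinate projection. They also prove a bilinear version \cite[Theorem~3.5]{DR} and deduce the weak-star uniform Kadec-Klee property ($w^*$-UKK) of the corresponding spaces of polynomials and forms \cite[Theorems~4.1 and~4.2]{DR}.

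Some related results were known before. Dilworth and Kutzarova \cite{DK} obtained the $w^*$-UKK for bilinear forms on $\ell_p\times\ell_q$ with $2<p,q<\infty$, and Rueda Zoca \cite{RZ} proved concentration results for operators from $\ell_p$ and $c_0$ into suitable uniformly convex spaces. On complex $c_0$, concentration of bilinear forms follows from the complex uniform convexity of $\ell_1$ (see \cite[Lemma~2.3]{A}, \cite{KLM} and \cite[Lemma~3.1]{CK}). For the general theorems, the only earlier proof we know is the one in \cite{DR}.

That proof argues by contradiction and has two stages. The first shows that the part of $Q$ living outside $F$ tends to zero. The second uses this fact, a lemma on choosing signs and the passage from $p$-convexity to $2$-convexity to treat the mixed part. Both stages are then carried out again for bilinear forms.

We do not separate the two parts. We write $Q(z)-Q(\pi_Fz)$ as a single value $4\check Q(w,y)$ of the associated symmetric form, with $y$ vanishing on $F$. If $w=u+iv$, then
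\begin{equation}\label{eq:identity}
Q(su+ty)+Q(sv+ity)=s^2\bigl(Q(u)+Q(v)\bigr)+2st\,\check Q(w,y)
\end{equation}
for all scalars $s,t$, because the terms $t^2Q(y)$ and $t^2Q(iy)$ cancel. This cancellation removes the first stage. An explicit choice of $u$ and $v$ removes the selection of signs, and no limits are needed. Finally, a bilinear form on $X\times Y$ is a polynomial of the same norm on $X\oplus_\infty Y$, so it requires no second argument.

We keep three ideas from \cite{DR}: perturbing $x$ at right angles in each coordinate, averaging over opposite perturbations, and balancing two scales by $s^2=t^p$. The step from concentration to the $w^*$-UKK is also theirs. Our splitting $w=u+iv$ is a rotated form of the decomposition into real and imaginary parts. The same decomposition is combined with second-order perturbations of a norming point in Haagerup's proof of the Grothendieck inequality for $C^*$-algebras \cite{H}.

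Section~\ref{sec:prelim} fixes the notation. The concentration theorems are proved in Section~\ref{sec:conc} and applied to the $w^*$-UKK in Section~\ref{sec:ukk}. Section~\ref{sec:remarks}, which the proofs do not need, shows that the exponents are optimal.

\section{Notation and preliminaries}\label{sec:prelim}

All spaces are complex, $B_X$ is the closed unit ball of $X$, and $2<p<\infty$ is fixed. Moduli, products and inequalities of sequences are taken coordinatewise.

\subsection{Polynomials and bilinear forms}
Let $\mathcal L(^2X\times Y;\C)$ be the space of bounded bilinear forms, normed by the supremum of the modulus on $B_X\times B_Y$. When $Y=X$, its symmetric elements form the subspace $\mathcal L_s(^2X;\C)$. The space $\mathcal P(^2X;\C)$ consists of the maps $Q(x)=\check Q(x,x)$ with $\check Q\in\mathcal L_s(^2X;\C)$, normed by $\|Q\|=\sup_{x\in B_X}|Q(x)|$.

Each of these spaces is the dual of a full or symmetric projective tensor product (see \cite{F}). The point evaluations span a dense subspace of the predual, so a bounded net converges weak-star exactly when it converges pointwise.

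\subsection{The uniform Kadec-Klee property}
As in \cite{DR}, we use nets indexed by directed sets without a maximal element. This includes sequences.

\begin{definition}\label{def:ukk}
A dual space $E^*$ has the $w^*$-UKK if to each $0<\eps\leq2$ there corresponds $\delta>0$ with the following property. If a net $(f_\alpha)$ in $B_{E^*}$ converges weak-star to $f$, and $\|f_\alpha-f_\beta\|\geq\eps$ for all $\alpha<\beta$, then $\|f\|\leq1-\delta$.
\end{definition}

\section{Concentration theorems}\label{sec:conc}

We first recall the class of spaces involved.

\begin{definition}
A Banach space $X$ with $c_{00}\subseteq X\subseteq\C^\N$ is a \emph{Banach sequence lattice} if $x\in X$ and $|y|\leq|x|$ imply $y\in X$ and $\|y\|\leq\|x\|$. It is \emph{$p$-convex with constant one} if, for all $x_1,\dots,x_m\in X$,
\[
\Bigl\|\Bigl(\sum_{j=1}^m|x_j|^p\Bigr)^{1/p}\Bigr\|^p\leq\sum_{j=1}^m\|x_j\|^p.
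\]
\end{definition}

For $F\subseteq\N$, finite or not, $\pi_F$ denotes multiplication by the indicator of $F$. We call a sequence $h$ \emph{perpendicular} to $x$ if $\re(\overline{x}h)=0$ in every coordinate. In that case $|x\pm h|^2=|x|^2+|h|^2$. The following norm estimate is our only use of $p$-convexity.

\begin{lemma}\label{lem:norm}
Let $X$ be a Banach sequence lattice, $p$-convex with constant one. Let $\eta>0$ and $x,z\in B_X$, with $x$ supported on $F$. If $h\in X$ is perpendicular to $x$ and
\[
|h|\leq\eta^{1/2}|z|\ \text{ on }F,\qquad |h|\leq\eta^{1/p}|z|\ \text{ off }F,
\]
then $\|x\pm h\|^2\leq1+\eta$.
\end{lemma}

\begin{proof}
On $F$ we have $|x\pm h|^2\leq|x|^2+\eta|z|^2$. The convexity of $r\mapsto r^{p/2}$, with weights $1/(1+\eta)$ and $\eta/(1+\eta)$, then gives
\[
|x\pm h|^p\leq(1+\eta)^{p/2-1}\bigl(|x|^p+\eta|z|^p\bigr).
\]
This also holds off $F$, where the left-hand side is $|h|^p\leq\eta|z|^p$. By $p$-convexity, $\|x\pm h\|^p\leq(1+\eta)^{p/2-1}(\|x\|^p+\eta\|z\|^p)\leq(1+\eta)^{p/2}$.
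\end{proof}

We can now prove the main result. It gives \cite[Theorem~3.4]{DR} on choosing $\eta$ so small that $12\eta^{1/2-1/p}<\eps$.

\begin{theorem}\label{thm:pol}
Let $X$ be a complex Banach sequence lattice, $p$-convex with constant one, and let $0<\eta\leq1$. If $x\in B_X$ is supported on $F\subseteq\N$ and $Q\in B_{\mathcal P(^2X;\C)}$ satisfies $|Q(x)|\geq1-\eta$, then
\[
\|Q-Q\circ\pi_F\|\leq12\,\eta^{1/2-1/p}.
\]
\end{theorem}

\begin{proof}
Fix $z\in B_X$. Multiplying first $Q$ and then $z$ by unimodular scalars, we may assume that $Q(x)\geq1-\eta$ and $D:=Q(z)-Q(\pi_Fz)\geq0$. Put
\[
w=\tfrac12(z+\pi_Fz),\qquad y=\tfrac12(z-\pi_Fz),
\]
so that $D=Q(w+y)-Q(w-y)=4\check Q(w,y)$. Write $x=\theta|x|$ with $\theta$ a sequence of unimodular scalars, and let
\[
u=i\theta\im(\overline\theta w),\qquad v=-i\theta\re(\overline\theta w).
\]
Then $w=u+iv$, both $u$ and $v$ are perpendicular to $x$, and $|u|,|v|\leq|w|\leq|z|$. In particular, $u,v\in B_X$.

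Let $s=\eta^{1/2}$ and $t=\eta^{1/p}$, so that $s\leq t$, and consider
\[
h_1=su+ty,\qquad h_2=sv+ity.
\]
As $x$ and $y$ have disjoint supports, each $h_j$ is perpendicular to $x$. On $F$ we have $y=0$, so $|h_j|\leq s|z|$. Off $F$ we have $w=y=z/2$, so $|h_j|\leq\frac{s+t}2|z|\leq t|z|$. Hence Lemma~\ref{lem:norm} applies, and
\[
\re Q(h_j)=\re\frac{Q(x+h_j)+Q(x-h_j)}2-Q(x)\leq(1+\eta)-(1-\eta)=2\eta.
\]
On the other hand, expanding as in \eqref{eq:identity},
\begin{align*}
Q(h_1)+Q(h_2)&=s^2\bigl(Q(u)+Q(v)\bigr)+2st\,\check Q(u+iv,y)+t^2(1+i^2)Q(y)\\
&=\eta\bigl(Q(u)+Q(v)\bigr)+\tfrac12stD.
\end{align*}
Taking real parts, we get $\frac12stD\leq4\eta+2\eta$, that is, $D\leq12\eta^{1/2-1/p}$.
\end{proof}

The bilinear theorem \cite[Theorem~3.5]{DR} is a special case.

\begin{theorem}\label{thm:bil}
Let $X$ and $Y$ be complex Banach sequence lattices, $p$-convex with constant one, and let $0<\eta\leq1$. If $x\in B_X$ is supported on $F$, $y\in B_Y$ is supported on $G$, and $A\in B_{\mathcal L(^2X\times Y;\C)}$ satisfies $|A(x,y)|\geq1-\eta$, then
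\[
\|A-A(\pi_F\,\cdot\,,\pi_G\,\cdot\,)\|\leq12\,\eta^{1/2-1/p}.
\]
\end{theorem}

\begin{proof}
The space $Z=X\oplus_\infty Y$ is a Banach sequence lattice on the countable set $\N\sqcup\N$. It is $p$-convex with constant one, because
\[
\max\Bigl\{\sum_j\|x_j\|^p,\sum_j\|y_j\|^p\Bigr\}\leq\sum_j\|(x_j,y_j)\|_Z^p.
\]
Every bounded bilinear form on $X\times Y$ is, as a function on $Z$, a $2$-homogeneous polynomial. Its two norms agree since $B_Z=B_X\times B_Y$. Now apply Theorem~\ref{thm:pol} to $A$, the vector $(x,y)\in B_Z$ and the set $F\sqcup G$.
\end{proof}

\section{The \texorpdfstring{$w^*$}{w*}-UKK for polynomials and bilinear forms}\label{sec:ukk}

The finite-dimensional reduction of \cite{DR} now gives \cite[Theorems~4.1 and~4.2]{DR} with an explicit modulus.

\begin{theorem}\label{thm:ukk}
Let $X$ and $Y$ be complex Banach sequence lattices, $p$-convex with constant one, in which $c_{00}$ is dense. Then $\mathcal P(^2X;\C)$, $\mathcal L(^2X\times Y;\C)$ and $\mathcal L_s(^2X;\C)$ have the $w^*$-UKK, with $\delta=(\eps/25)^{2p/(p-2)}$.
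\end{theorem}

\begin{proof}
Let $(Q_\alpha)\subseteq B_{\mathcal P(^2X;\C)}$ converge pointwise to $Q$, and suppose $\|Q\|>1-\delta$. By density, $|Q(x)|>1-\delta$ for some $x\in B_X$ with finite support $F$. For large $\alpha$ we also have $|Q_\alpha(x)|>1-\delta$, and Theorem~\ref{thm:pol} gives
\[
\|Q_\alpha-Q_\alpha\circ\pi_F\|\leq12\,\delta^{1/2-1/p}=\tfrac{12}{25}\,\eps.
\]
The polynomials $Q_\alpha\circ\pi_F$ lie in a fixed finite-dimensional space, so their pointwise convergence to $Q\circ\pi_F$ is norm convergence. Thus $\|Q_\alpha-Q\circ\pi_F\|<\eps/2$ for large $\alpha$, and $\|Q_\alpha-Q_\beta\|<\eps$ for large $\alpha<\beta$. This is the contrapositive of the condition in Definition~\ref{def:ukk}.

For bilinear forms, symmetric or not, apply what we have just proved to $X\oplus_\infty Y$ (with $Y=X$ in the symmetric case). Finitely supported vectors are dense in this space, and regarding forms as polynomials preserves norms and pointwise convergence.
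\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection*{On the optimality of the exponents}
It is shown in \cite{DR} that concentration of polynomials fails for real scalars, in higher degrees, and on $\ell_q$ with $1<q\leq2$. In the range where it holds, the next example shows that our rates cannot be improved.

\begin{example}
Let $X=\ell_p$, $0<\eta\leq1$ and $r=\eta^{1/2-1/p}$. Define
\[
f(z)=2^{1/p-1}\bigl(z(1)+z(2)\bigr),\qquad g(z)=2^{1/p-1}\bigl(z(1)-z(2)\bigr),
\]
and, for $m\geq3$,
\[
Q_m(z)=\frac{f(z)^2+2r\,g(z)z(m)}{1+\eta}.
\]
Let $z\in B_{\ell_p}$ and $\tau=|z(m)|$. By the parallelogram law and H\"older's inequality,
\[
|f(z)|^2+|g(z)|^2\leq\bigl(|z(1)|^p+|z(2)|^p\bigr)^{2/p}\leq(1-\tau^p)^{2/p}\leq1-\tfrac2p\tau^p.
\]
Young's inequality gives $r^2\tau^2=\eta^{1-2/p}(\tau^p)^{2/p}\leq\eta+\frac2p\tau^p$. Since $2r|g(z)|\tau\leq|g(z)|^2+r^2\tau^2$, we obtain $\|Q_m\|\leq1$.

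The unit vector $x=2^{-1/p}(e_1+e_2)$ is supported on $F=\{1,2\}$, and $Q_m(x)=1/(1+\eta)>1-\eta$. Evaluating at the unit vector $4^{-1/p}(e_1-e_2)+2^{-1/p}e_m$ shows that, for $n\geq3$ with $n\neq m$,
\[
\min\bigl\{\|Q_m-Q_m\circ\pi_F\|,\ \|Q_m-Q_n\|\bigr\}\geq\frac{2^{1-2/p}\,r}{1+\eta}\geq\frac12\,\eta^{1/2-1/p}.
\]
So the bound in Theorem~\ref{thm:pol} is optimal up to an absolute constant. Moreover, $(Q_m)$ converges weak-star to $f^2/(1+\eta)$, whose norm exceeds $1-\eta$. For $\mathcal P(^2\ell_p;\C)$ and $\eps=r/2$, every $\delta$ admissible in Definition~\ref{def:ukk} therefore satisfies $\delta<\eta=(2\eps)^{2p/(p-2)}$. Hence the exponent in Theorem~\ref{thm:ukk} is optimal too.
\end{example}

\subsection*{Arbitrary index sets}
The arguments of Sections~\ref{sec:conc} and~\ref{sec:ukk} do not depend on the countability of $\N$. They apply unchanged to lattices of functions on any set $\Gamma$, and in particular to $c_0(\Gamma)$ and $\ell_p(\Gamma)$, the cases noted in \cite[Section~6]{DR}.

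\begin{thebibliography}{9}

\bibitem{A} M.~D. Acosta, \emph{The Bishop-Phelps-Bollob\'as property for operators on $C(K)$}, arXiv:1405.6428.

\bibitem{CK} G.~Choi and S.~K. Kim, \emph{The Bishop-Phelps-Bollob\'as property on the space of $c_0$-sum}, arXiv:2010.02615.

\bibitem{DR} S.~Dantas and J.~T. Rodr\'iguez, \emph{Concentration theorems for $2$-homogeneous polynomials and bilinear forms with applications to the Kadec-Klee properties}, arXiv:2608.00780.

\bibitem{DK} S.~J. Dilworth and D.~Kutzarova, \emph{Kadec-Klee properties for $L(\ell_p,\ell_q)$}, Function spaces (Edwardsville, IL, 1994), Lecture Notes in Pure and Appl. Math. \textbf{172}, Dekker, New York, 1995, 71--83.

\bibitem{F} K.~Floret, \emph{Natural norms on symmetric tensor products of normed spaces}, Note Mat. \textbf{17} (1997), 153--188.

\bibitem{H} U.~Haagerup, \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. Math. \textbf{56} (1985), 93--116.

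\bibitem{KLM} S.~K. Kim, H.~J. Lee and M.~Mart\'in, \emph{Bishop-Phelps-Bollob\'as property for bilinear forms on spaces of continuous functions}, arXiv:1410.0514.

\bibitem{RZ} A.~Rueda Zoca, \emph{New examples of strongly subdifferentiable projective tensor products}, arXiv:2409.16286.

\end{thebibliography}

\end{document}
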